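\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title[Structurally stable limits of hyperbolic operators]
{A structurally stable limit of hyperbolic operators is hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu, Wang and Zhang proved that a strongly structurally stable operator
$\lambda I+K$, with $K$ compact, on a real or complex Banach space is
hyperbolic. We give a short proof from textbook spectral theory. It needs only
ordinary structural stability, and it applies to every norm limit of hyperbolic
operators. Consequently the Argyros--Haydon space supports no nonhyperbolic
structurally stable operator. This answers both versions of a question of
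Bernardes and Messaoudi.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real or complex Banach space. Operators are bounded and linear, and
the spectrum of a real operator is that of its complexification. An invertible
operator $T$ on $X$ is \emph{hyperbolic} if $\sigma(T)$ misses the unit circle
$\T$. It is \emph{structurally stable} if there is $\varepsilon>0$ such that,
for every map $\beta\colon X\to X$ with $\|\beta\|_\infty\le\varepsilon$ and
$\Lip(\beta)\le\varepsilon$, some homeomorphism $H$ of $X$ satisfies
\[
H\circ T=(T+\beta)\circ H .
\]
It is \emph{strongly structurally stable} if, for each $\gamma>0$, one can
choose $\varepsilon$ so that $H$ can also be taken with
$\|H-I\|_\infty\le\gamma$.

\subsection*{Previous results}
In finite dimensions, structurally stable operators are hyperbolic
(Robbin \cite{Rob}). Bernardes and Messaoudi \cite{BM20,BM21} showed that this
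fails on $\ell_p(\Z)$ and $c_0(\Z)$. They asked whether every
infinite-dimensional (separable) Banach space supports a nonhyperbolic
(strongly) structurally stable operator \cite[p.~4359]{BM20}. The following
theorem answers the strong version negatively.

\begin{theoremA}[Wu, Wang and Zhang \cite{WWZ}]
Let $T=\lambda I+K$ be an invertible operator on a real or complex Banach space,
with $\lambda$ a scalar and $K$ compact. If $T$ is strongly structurally stable,
then $T$ is hyperbolic.
\end{theoremA}

We know two earlier routes to Theorem~A.

The proof in \cite{WWZ} uses Lipschitz interpolation to build perturbations with
prescribed, slowly drifting orbit segments. It needs one construction for
$|\lambda|=1$ and another for an isolated unimodular eigenvalue, with further
cases for real scalars.

For complex scalars there is a shorter route. Messaoudi, Tofanin Neto, Saavedra
and Tsokanos \cite[Theorem~3.1(2)]{MNST} proved that every strongly structurally
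stable operator has the shadowing property. Their argument shows that $T^*$ has
no approximate eigenvalue on $\T$, which forces hyperbolicity when $\sigma(T)$
is countable. (See Bernardes and Bonilla \cite[Section~3]{BB} for settings in
which shadowing implies hyperbolicity.) They build a resonant perturbation from
an approximate eigenfunctional, and choose its size, a time horizon and an error
tolerance so that the drift along an orbit exceeds the accumulated errors.

Both routes end by contradicting the bound $\|H-I\|_\infty\le1$, so both depend
on the strong form of stability.

\subsection*{What is new}
We give a simpler proof, which also proves more.

\begin{theorem}\label{thm}
Let $T$ be an invertible operator on a real or complex Banach space, and suppose
that $T$ is a norm limit of hyperbolic operators. If $T$ is structurally stable,
then $T$ is hyperbolic.
\end{theorem}

\begin{corollary}\label{cor}
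Every structurally stable operator with countable spectrum is hyperbolic. In
particular Theorem~A holds, even with the word ``strongly'' deleted.
\end{corollary}

For Theorem~A, our perturbation just replaces $T$ by $sT$ on the unit ball,
where $s$ is a real number near $1$ such that $sT$ is hyperbolic. If a long
orbit segment of a hyperbolic operator stays in a ball about $0$, then its
midpoint is close to $0$. A conjugacy transfers this property to $T$, and the
property rules out approximate eigenvalues on $\T$.

Thus the perturbation is not tuned to any eigenvector, functional or orbit, and
there is no drift to estimate. There are no cases according to $\lambda$ or
$\dim X$, and real scalars cost one sentence. The only analytic information we
use about the conjugacy is that it and its inverse are continuous at one point.

The ingredients are classical. Comparison with a nearby hyperbolic operator is
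familiar from the finite-dimensional theory. The orbit estimates in Steps~2
and~3 below are the elementary part of the theory of uniform expansivity of
Eisenberg and Hedlund \cite{EH}. Bernardes and Messaoudi
\cite[Theorem~6]{BM21} also cut off a linear perturbation outside a ball, in
their proof that expansive structurally stable operators on complex spaces are
uniformly expansive. They perturb to create a unimodular eigenvalue, whereas we
perturb to clear the spectrum off $\T$. The proof uses no result from the papers
cited so far.

\section{Standard facts}

If $X$ is real, we give $X_\C=X\oplus iX$ the usual norm
$\|x+iy\|=\sup_\theta\|x\cos\theta-y\sin\theta\|$, for which
\begin{equation}\label{eq:norm}
\max(\|x\|,\|y\|)\le\|x+iy\|\le\|x\|+\|y\|.
\end{equation}
An operator and its complexification have the same norm, and we denote them by
the same letter. If $X$ is complex, we put $X_\C=X$. We use three standard
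facts.

\begin{enumerate}
\item[(F1)] \emph{The map $\rho(x)=x/\max(1,\|x\|)$ is $2$-Lipschitz.}

With $a=\max(1,\|x\|)$ and $b=\max(1,\|y\|)$, we have
$\rho(x)-\rho(y)=\frac1a\bigl(x-y+(b-a)\rho(y)\bigr)$ and $|b-a|\le\|x-y\|$.

\item[(F2)] \emph{An operator $L$ that is bounded below and is a norm limit of
invertible operators is invertible.}

Suppose $\|Lz\|\ge c\|z\|$ for all $z$, where $c>0$, and take an invertible $M$
with $\|M-L\|<c/2$. Then $\|M^{-1}\|\le2/c$, so $\|I-M^{-1}L\|<1$.

\item[(F3)] \emph{If $A$ is hyperbolic, there is a projection $P$ on $X_\C$,
commuting with $A$, such that $\|A^nP\|+\|A^{-n}(I-P)\|\to0$ as $n\to\infty$.}

This is the usual splitting into stable and unstable subspaces. Take the Riesz
projection for the part of $\sigma(A)$ inside $\T$
\cite[Theorem~III.6.17]{Kato}, and apply the spectral radius formula to $A$ on
its range and to $A^{-1}$ on its kernel.
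\end{enumerate}

\section{The proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $B$ be the closed unit ball of $X$, and let $\varepsilon$ be as in the
definition of structural stability.

\smallskip
\emph{Step 1: make $T$ hyperbolic on $B$.}
Choose a hyperbolic $A$ with $\|A-T\|\le\varepsilon/2$, and put
$S=T+(A-T)\circ\rho$. Then $S=A$ on $B$. By (F1) and structural stability,
$H\circ T=S\circ H$ for some homeomorphism $H$. Since $S$ fixes $0$, the
operator $T$ fixes $p=H^{-1}(0)$. Replacing $H$ by $H(\cdot+p)$, we may
therefore assume $H(0)=0$. Choose $r>0$ with $H(rB)\subseteq B$.

\smallskip
\emph{Step 2: spectrum on $\T$ gives long bounded orbit segments.}
Suppose that $\mu\in\sigma(T)\cap\T$. Then $T-\mu I$ is a noninvertible limit of
invertible operators on $X_\C$. By (F2), there are unit vectors $z_k\in X_\C$
with $Tz_k-\mu z_k\to0$. Applying $T^j$ gives
$\|T^{j+1}z_k\|-\|T^jz_k\|\to0$, so $\|T^jz_k\|\to1$ for each fixed $j\in\Z$.
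Hence for every $n\ge1$ there is $x_n\in X$ with
\begin{equation}\label{eq:segment}
\|x_n\|\ge r/4
\qquad\text{and}\qquad
T^jx_n\in rB\quad(|j|\le n).
\end{equation}
Indeed, take $\frac r2z_k$ with $k$ large. If $X$ is real, take whichever of its
real and imaginary parts has the larger norm, and use \eqref{eq:norm}.

\smallskip
\emph{Step 3: their midpoints tend to $0$.}
Fix $n$. The points $y_j=H(T^jx_n)$, $|j|\le n$, lie in $B$, so
$y_{j+1}=S(y_j)=Ay_j$ for $-n\le j<n$. Thus
$H(x_n)=y_0=A^ny_{-n}=A^{-n}y_n$. With $P$ as in (F3),
\[
\|H(x_n)\|=\|A^nPy_{-n}+A^{-n}(I-P)y_n\|
\le\|A^nP\|+\|A^{-n}(I-P)\|.
\]
So $H(x_n)\to0$, and therefore $x_n\to H^{-1}(0)=0$. This contradicts
\eqref{eq:segment}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor} and Theorem~A]
If $T$ is invertible and $\sigma(T)$ is countable, then $\sigma(sT)=s\,\sigma(T)$
meets $\T$ for only countably many $s>0$. Letting $s\to1$ through the other
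values shows that $T$ is a norm limit of hyperbolic operators, so
Theorem~\ref{thm} applies. Finally, a compact operator $K$ has countable
spectrum (Riesz--Schauder, \cite[Theorem~III.6.26]{Kato}), and hence so does
$\lambda I+K$.
\end{proof}

\section{The question of Bernardes and Messaoudi}

Because Corollary~\ref{cor} assumes only ordinary structural stability, it also
settles the version of the question that is not covered by \cite{WWZ}. We use
two published constructions.
\begin{itemize}
\item Argyros and Haydon \cite[Theorem~7.4]{AH} constructed an
infinite-dimensional separable real Banach space on which every operator is
scalar plus compact.
\item Gowers and Maurey \cite{GM} constructed an infinite-dimensional separable
complex hereditarily indecomposable space. They proved that every operator on a
complex hereditarily indecomposable space has countable spectrum
\cite[Theorem~18]{GM}. This fact is used in \cite{BB} for the analogous question
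about shadowing.
\end{itemize}

\begin{corollary}
On the Argyros--Haydon space, on its complexification, and on every complex
hereditarily indecomposable Banach space, every structurally stable operator is
hyperbolic. Thus the question in \cite[p.~4359]{BM20} has a negative answer over
both scalar fields, with or without the word ``strongly''.
\end{corollary}

\begin{proof}
Every operator on the complexification of a real space $X$ has the form
$T_1+iT_2$ with $T_1,T_2$ operators on $X$. So the scalar-plus-compact property
passes to the complexification. Hence all operators on the listed spaces have
countable spectrum, and Corollary~\ref{cor} applies.
\end{proof}

\end{document}
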